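\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\ddc}{dd^c}
\newcommand{\dw}{\mathbin{\dot{\wedge}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}

\title{Full mass and Lelong numbers of non-pluripolar classes}
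\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that on a compact K\"ahler $n$-fold, the $(n-1)$-th power of a current with minimal singularities in a big class has full mass against every closed positive $(1,1)$-current. We deduce that for an arbitrary closed positive $(1,1)$-current $T$, the sum of the squares of the Lelong numbers of $\la T^{n-1}\ra$ is controlled by the loss of mass of $T$, with optimal exponent. We also disprove a conjecture of Nguyen, Su and Vu on lower powers, and show that for $n\ge3$ the Lelong numbers of $\la\alpha^{n-1}\ra$ can vanish arbitrarily slowly.
\end{abstract}

\maketitle

\section{Introduction}

Boucksom, Demailly, P\u{a}un and Peternell \cite{BDPP} conjectured a transcendental Morse inequality, which implies that the volume is differentiable on the big cone, with derivative $n\la\alpha^{n-1}\ra$ at $\alpha$. The conjecture was proved by Witt Nystr\"om \cite{WN-dual} for projective manifolds and recently by Tosatti \cite{Tos} for all compact K\"ahler manifolds. This paper is about the singularities of the currents which represent $\la\alpha^{n-1}\ra$. We begin with what is known.

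Let $(X,\omega)$ be a connected compact K\"ahler manifold of dimension $n\ge2$. The class, the mass and the Lelong numbers of a closed positive current $R$ are written $\{R\}$, $\|R\|$ and $\nu(R,x)$. We write $\la\cdot\ra$ for the non-pluripolar product \cite{BEGZ} and $\la\,\cdot\dw S\ra$ for the product relative to $S$ \cite{Vu-rel}. Nguyen, Su and Vu \cite[Theorem 1.1]{NSV} showed that closed positive $(1,1)$-currents $T,S$ satisfy
\begin{equation}\label{eq-NSV}
\int_X\la T^{n-1}\dw S\ra\le\{\la T^{n-1}\ra\}\smile\{S\},
\end{equation}
and that equality forces $\nu(\la T^{n-1}\ra,x)\,\nu(S,x)=0$ for all $x$. For a current $T_{\min}$ with minimal singularities in a big class $\alpha$, put $\nu(\la\alpha^p\ra,x):=\nu(\la T_{\min}^p\ra,x)$. They deduced that
\begin{equation}\label{eq-vanish}
\nu(\la\alpha^{n-1}\ra,x)=0\qquad\text{for all }x\in X
\end{equation}
if $X$ is projective, and also if $X$ is K\"ahler and the above derivative formula holds \cite[Theorems 1.2 and 5.2]{NSV}. Thanks to \cite{Tos}, the vanishing \eqref{eq-vanish} is therefore known in general. Equality in \eqref{eq-NSV} for $T=T_{\min}$ is known when $S$ is a divisor (\cite[Corollary 1.3]{Tos}, which builds on \cite{WN-def,Vu-der}), and when $S$ has one isolated logarithmic pole (proof of \cite[Theorem 5.2]{NSV}). Our first main result says that it holds for all $S$, in a uniform way.

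\begin{theorem}\label{th-full}
Let $\alpha$ be a big class with ample locus $\Omega$, and let $T\in\alpha$ have minimal singularities. For every closed positive $(1,1)$-current $S$ on $X$ we have
\[
\int_\Omega T^{n-1}\wedge S=\int_X\la T^{n-1}\dw S\ra=\la\alpha^{n-1}\ra\smile\{S\}.
\]
Moreover, for every $\epsilon>0$ there is a compact set $K\subset\Omega$ such that $\int_{\Omega\setminus K}T^{n-1}\wedge S\le\epsilon\|S\|$ for all $S$.
\end{theorem}

It follows that the Dinh--Sibony product of $\la T^{n-1}\ra$ with any $S$ is well-defined, and that it is continuous in $S$ for a suitable choice of $T$ (Corollary \ref{cor-DS}). One cannot obtain Theorem \ref{th-full} just by approximating $S$, because mass could escape from $\Omega$ in the limit. The point is to exclude this. A related control of approximate Zariski decompositions, in terms of the relative canonical divisor, was found by Trusiani \cite{Tru}; we do not use it.

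We now drop all assumptions on $T$ and on its class. Define the \emph{loss of mass} of $T$ and the \emph{defect} of the pair $(T,S)$ by
\[
\Delta(T):=\vol(\{T\})-\int_X\la T^n\ra,\qquad
\delta(T,S):=\{\la T^{n-1}\ra\}\smile\{S\}-\int_X\la T^{n-1}\wedge S\ra .
\]
Both are non-negative. If $S$ has no mass on pluripolar sets, then $\delta(T,S)$ is the difference of the two sides of \eqref{eq-NSV}. Here is our second main result.

\begin{theorem}\label{th-stab}
There is a constant $C$, depending only on $(X,\omega)$, such that every closed positive $(1,1)$-current $T$ on $X$ satisfies
\begin{equation}\label{eq-sum}
\sum_{x\in X}\nu(\la T^{n-1}\ra,x)^2\le C\,\|T\|^{n-2}\,\Delta(T),
\end{equation}
and, for every closed positive $(1,1)$-current $S$ with no mass on pluripolar sets,
\begin{equation}\label{eq-def}
\delta(T,S)^2\le C\,\|S\|^2\,\|T\|^{n-2}\,\Delta(T).
\end{equation}
In every dimension, the exponent $2$ on the left-hand sides cannot be lowered.
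\end{theorem}

The case $T=T_{\min}$ of \eqref{eq-sum} is \eqref{eq-vanish}. The same vanishing holds for all currents of full mass, and for \emph{all} currents in a class which is not big. For $n=2$, \eqref{eq-sum} is a classical self-intersection inequality (compare \cite{Dem92}). The squares recall the orthogonality estimate \cite[Theorem 4.1]{BDPP} for approximate Zariski decompositions. Earlier lower bounds for the loss of mass \cite{Vu-loss,Su,Xia} involve the Lelong numbers of $T$ itself, compared with those of $T_{\min}$. Theorem \ref{th-stab} has the following converse.

\begin{corollary}\label{cor-crit}
Assume that $T$ has no mass on pluripolar sets and that $\la T^{n-1}\ra\ne0$. Then \eqref{eq-NSV} is an equality for all $S$ with no mass on pluripolar sets if and only if $\Delta(T)=0$.
\end{corollary}

There are two other directions in which one would like to improve \eqref{eq-vanish}, and we show that both fail. The first concerns lower powers. A big class $\alpha$ is \emph{nef in codimension $k$} if $T_{\min}$ has zero generic Lelong number along every subvariety of codimension at most $k$. It is conjectured in \cite[Conjecture 3.5]{NSV} that then $\nu(\la\alpha^{n-k}\ra,x)=0$ for all $x$. This is true for $k=1$ by \eqref{eq-vanish}, and for $k=n-1$ because $\alpha$ is then nef. It is false for every other $k$.

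\begin{theorem}\label{th-degree}
For every $n\ge3$ there are a projective $n$-fold, a big line bundle on it whose class $\alpha$ is nef in codimension $n-2$, and a point $x$, such that $\nu(\la\alpha^p\ra,x)=1$ for all $1\le p\le n-2$.
\end{theorem}

The second direction concerns the speed of convergence. For a current $R$ of bi-dimension $(1,1)$, the equality $\nu(R,x)=0$ means that $r^{-2}\int_{B(x,r)}R\wedge\omega\to0$. If $\alpha$ is K\"ahler and $R=T_{\min}^{n-1}$, this ratio is $O(1/|\log r|)$. For big classes there is no rate at all.

\begin{theorem}\label{th-rate}
Let $n\ge3$ and let $\varepsilon(r)>0$ be any function tending to $0$ as $r\to0$. There are a projective $n$-fold $(X,\omega)$, a nef and big class $\alpha$, and a point $x\in X$, such that every $T\in\alpha$ with minimal singularities satisfies
\[
\limsup_{r\to0}\frac1{\varepsilon(r)\,r^2}\int_{B(x,r)}\la T^{n-1}\ra\wedge\omega=\infty .
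\]
\end{theorem}

The example combines Lesieutre's observation \cite{Les} that nefness is not an open condition on blow-ups of $\P^2$ at ten points with projective bundles as in Cutkosky's work \cite{Cut}. It has dimension at least three and its class is irrational, so we leave the following open.

\begin{question}
Is there a rate of convergence in \eqref{eq-vanish} on surfaces, or for big line bundles?
\end{question}

\section{Preliminaries on non-pluripolar products}

This section collects the results that we quote. We normalize $\ddc$ so that $\ddc\log|z|$ is the Dirac mass in $\C$. The letter $C$ denotes constants which may change from line to line.

Non-pluripolar products are closed, symmetric and multilinear \cite{BEGZ}. For big $\alpha$, the class $\la\alpha^p\ra=\{\la T_{\min}^p\ra\}$ depends continuously on $\alpha$, and $\vol(\alpha)=\int_X\la T_{\min}^n\ra$. The volume is continuous, and it vanishes outside the big cone \cite{Bou02}.

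\begin{theorem}\label{th-mono}
Let $T_1,\dots,T_n$ be closed positive $(1,1)$-currents on $X$.
\begin{enumerate}
\item \cite{WN-mono,DDL18} The mass $\int_X\la T_1\wedge\dots\wedge T_n\ra$ does not decrease if each $T_j$ is replaced by a less singular current in the same class.
\item \cite{DDL21} We have $\int_X\la T_1\wedge\dots\wedge T_n\ra\ge\prod_j\big(\int_X\la T_j^n\ra\big)^{1/n}$. Hence $T\mapsto\big(\int_X\la T^n\ra\big)^{1/n}$ is concave.
\end{enumerate}
\end{theorem}

The class of a closed positive $(1,1)$-current $S$ contains a smooth form $\sigma$ with $\pm\sigma\le C\|S\|\omega$. Together with (1), this gives
\begin{equation}\label{eq-mass}
\|\la T^p\ra\|\le C\|T\|^p .
\end{equation}
Adding a multiple of $\omega$ to $S$ does not change $\delta(T,S)$. We may thus take $\sigma$ to be K\"ahler, and (1) shows that $\delta(T,S)\ge0$.

On an open set where $T$ has locally bounded potentials, $\la T^{n-1}\dw S\ra$ is the Bedford--Taylor product $T^{n-1}\wedge S$. If $S$ has no mass on pluripolar sets, then
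\begin{equation}\label{eq-rel}
\la T^{n-1}\dw S\ra=\la T^{n-1}\wedge S\ra ,
\end{equation}
see \cite[Section 3]{Vu-rel} and \cite[Lemma 2.3]{Vu-der}.

\begin{theorem}[{\cite[Corollary 1.2]{Tos}}]\label{th-Tos}
If $\alpha$ is big and $\gamma\in H^{1,1}(X,\R)$, then $\frac{d}{dt}\big|_{t=0}\vol(\alpha+t\gamma)=n\la\alpha^{n-1}\ra\smile\gamma$. In particular $\la\alpha^{n-1}\ra\smile\alpha=\vol(\alpha)$.
\end{theorem}

The non-K\"ahler locus of a big class $\alpha$ is the set of points at which every K\"ahler current in $\alpha$ has positive Lelong number. It is the singular set of a K\"ahler current with analytic singularities \cite[Theorem 3.17]{Bou04}. Its complement is the ample locus, on which $T_{\min}$ has locally bounded potentials.

\begin{theorem}[{\cite{Dem92}, \cite[Theorem 3.2]{DP}}]\label{th-reg}
Let $\theta$ be a closed smooth form, $u$ a quasi-psh function and $c\ge0$, with $\theta+\ddc u\ge c\,\omega$. For every $\epsilon>0$ there is $u'\ge u$ with analytic singularities, smooth outside its poles, such that $\theta+\ddc u'\ge(c-\epsilon)\omega$. On a suitable composition of blow-ups with smooth centers, $\ddc u'$ pulls back to the sum of a smooth form and an effective divisor lying over the poles.
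\end{theorem}

Finally, let $g$ be smooth outside distinct points $x_1,\dots,x_N$, and equal to $c_i\log|z|$ in coordinates centered at $x_i$, where $c_i\ge0$. Let $\Theta$ be a closed positive current of bi-dimension $(p,p)$ with $p\ge1$. The measure $\Theta\wedge(\ddc g)^p$ has total mass zero, and its atom at $x_i$ is $c_i^p\nu(\Theta,x_i)$; see \cite[Chapter III, \S5]{Dem}. Hence
\begin{equation}\label{eq-lelong}
\int_{X\setminus\{x_1,\dots,x_N\}}\Theta\wedge(\ddc g)^p=-\sum_ic_i^p\,\nu(\Theta,x_i).
\end{equation}

\section{Mass near the non-K\"ahler locus}

In this section $\alpha$ is big and not K\"ahler, $Z=X\setminus\Omega$ is its non-K\"ahler locus, and $T=\theta+\ddc u\in\alpha$ has minimal singularities, with $u\le0$.

Let $\pi:Y\to X$ be a composition of blow-ups with smooth centers over $Z$ such that $D:=\pi^{-1}(Z)$ is a divisor, which we take reduced. We identify $\Omega$ with $Y\setminus D$. Fix a smooth metric on $\cO(D)$ with curvature $\eta$, for which the canonical section $s_D$ satisfies $\rho:=\log|s_D|\le0$. Then $\ddc\rho=-\eta$ on $\Omega$. Fix a K\"ahler form $\widehat\omega\ge\pm\eta$ on $Y$.

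Let $g$ be a smooth convex function on $\R$ with $g(x)=0$ for $x\le-1$ and $g(x)=x$ for $x\ge1$. For $t\ge1$ and $j=2,3$ put
\[
\omega_{t,j}:=\widehat\omega+t\,\ddc g(\rho/t+j),\qquad \chi_t:=g(\rho/t+3)-g(\rho/t+2).
\]
The forms $\omega_{t,j}$ are smooth and semi-positive on $Y$, and equal $\widehat\omega-\eta$ on $\{\rho\ge-t\}$. The functions $\chi_t$ are $0$ on $\{\rho\le-4t\}$ and $1$ on $\{\rho\ge-t\}$, and they increase to $\mathbf 1_\Omega$. We have
\begin{equation}\label{eq-chi}
t\,\ddc\chi_t=\omega_{t,3}-\omega_{t,2},\qquad \pm\ddc\chi_t\le Ce^{8t}\,\widehat\omega .
\end{equation}
The inequality holds because $|d\rho|\le Ce^{-\rho}$. The aim of the section is the following estimate.

\begin{proposition}\label{prop-key}
As $t\to\infty$, the integral $\int_\Omega\chi_t\,T^{n-1}\wedge\ddc\phi$ tends to $0$ uniformly in $\phi\in\PSH(X,\omega)$.
\end{proposition}

Here $\ddc\phi$ is regarded as the difference of the positive currents $\omega+\ddc\phi$ and $\omega$. We need three lemmas. The norm of a signed measure is its total variation.

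\begin{lemma}\label{lem-flux}
We have $t\,\|\ddc\chi_t\wedge T^{n-1}\|\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Let $F$ be a component of $D$. We first recall why $\la(\pi^*\alpha)^{n-1}\ra\smile\{F\}=0$ (compare \cite[Corollary 1.3]{Tos}). Let $s>0$ be small and $\beta:=\pi^*(\alpha-s\{\omega\})$. Every positive current in $\alpha-s\{\omega\}$ has positive Lelong number at each point of $Z$. So the current with minimal singularities in $\beta$ has positive generic Lelong number along $F$, and $\vol(\beta-t\{F\})=\vol(\beta)$ for small $t\ge0$. Theorem \ref{th-Tos} gives $\la\beta^{n-1}\ra\smile\{F\}=0$, and we let $s\to0$.

The current $\pi^*T$ has minimal singularities, so $R:=\la(\pi^*T)^{n-1}\ra$ satisfies $\int_YR\wedge\eta=0$. Therefore
\[
\int_{\{\rho<-t\}}R\wedge\omega_{t,j}=\int_YR\wedge\widehat\omega-\int_{\{\rho\ge-t\}}R\wedge(\widehat\omega-\eta)=\int_{\{\rho<-t\}}R\wedge(\widehat\omega-\eta).
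\]
This tends to $0$ because $R$ has no mass on $D$. Since $\ddc\chi_t$ vanishes on $\{\rho\ge-t\}$, the lemma follows from \eqref{eq-chi}.
\end{proof}

\begin{lemma}\label{lem-CLN}
Let $T_1,\dots,T_{n-2}\in\alpha$ be positive currents with locally bounded potentials on $\Omega$, and let $S\in\{\omega\}$ be a positive current. Then
\[
\|\ddc\chi_t\wedge T_1\wedge\dots\wedge T_{n-2}\wedge S\|\le C/t,
\]
where $C$ does not depend on $t$, on the $T_i$ or on $S$.
\end{lemma}

\begin{proof}
Write $T_i=\theta+\ddc u_i$ and choose $A>0$ with $\theta\le A\omega$. For $k$ large, near the support of $\chi_t$ we have $T_i\le T_i':=A\omega+\ddc\max(u_i,-k)$. By \eqref{eq-chi}, the norm in question is at most
\[
\frac1t\int_Y(\omega_{t,2}+\omega_{t,3})\wedge\pi^*T_1'\wedge\dots\wedge\pi^*T_{n-2}'\wedge\pi^*S=\frac{2A^{n-2}}t\int_Y\widehat\omega\wedge\pi^*\omega^{n-1}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem-approx}
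For every $\epsilon>0$ there is $v\in\PSH(X,\theta)$, smooth on $\Omega$, such that $|u-v|\le\epsilon|\rho|+C_\epsilon$ on $\Omega$. Moreover there is a K\"ahler modification $W\to Y$ on which the pull-back of $(\theta+\ddc v)|_\Omega$ extends to a smooth form.
\end{lemma}

\begin{proof}
Take $\psi\le0$ with $\theta+\ddc\psi\ge c\,\omega$, $c>0$, and with analytic singularities contained in $Z$, of the type produced by Theorem \ref{th-reg}. Then $\psi\ge C\rho-C$. For $0<\lambda<1$, Theorem \ref{th-reg} gives $u'\ge u$ with $\theta+\ddc u'\ge-\lambda c\,\omega$. Its poles lie in $Z$. The function $v:=(1-\lambda)u'+\lambda\psi$ is $\theta$-psh, so $v\le u+O(1)$ because $u$ has minimal singularities. On the other hand $v\ge u+\lambda\psi$. It remains to take $\lambda$ small, and $W$ dominating $Y$ and the modifications attached to $u'$ and $\psi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-key}]
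We may assume that $\sup\phi=0$. Fix $\epsilon>0$, take $v$ and $W$ from Lemma \ref{lem-approx}, and put $T_v:=\theta+\ddc v$. Fix a K\"ahler form $\omega_W$ on $W$. The pull-back of $\phi$ to $W$ is $C\omega_W$-psh with supremum $0$. By the uniform Skoda estimate \cite[Chapter 8]{GZ}, there is $a>0$ such that $\int_We^{-a\phi}\omega_W^n$ is bounded independently of $\phi$. Put $N:=9/a$ and $\phi_t:=\max(\phi,-Nt)\in\PSH(X,\omega)$. Our integral equals $I_1+I_2+I_3$, where
\begin{gather*}
I_1:=\int\chi_t\,(T^{n-1}-T_v^{n-1})\wedge\ddc(\phi-\phi_t),\\
I_2:=\int\chi_t\,T_v^{n-1}\wedge\ddc(\phi-\phi_t),\qquad I_3:=\int\chi_t\,T^{n-1}\wedge\ddc\phi_t .
\end{gather*}

Let $\Theta:=\sum_{j=0}^{n-2}T^j\wedge T_v^{n-2-j}$ on $\Omega$. By the definition of the Bedford--Taylor product,
\[
I_1=\int(u-v)\,\ddc\chi_t\wedge\Theta\wedge\big((\omega+\ddc\phi)-(\omega+\ddc\phi_t)\big).
\]
On the support of $\chi_t$ we have $|u-v|\le4\epsilon t+C_\epsilon$. Lemma \ref{lem-CLN} gives $|I_1|\le C(\epsilon+C_\epsilon/t)$, with $C$ independent of $\epsilon$.

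Next, $0\le\phi_t-\phi\le a^{-1}e^{-a\phi-9t}$, and $T_v$ extends smoothly to $W$. Using \eqref{eq-chi}, we get
\[
|I_2|=\Big|\int(\phi-\phi_t)\,\ddc\chi_t\wedge T_v^{n-1}\Big|\le C_\epsilon\,e^{8t}\int_W(\phi_t-\phi)\,\omega_W^n\le C_\epsilon\,e^{-t}.
\]

Finally $|\phi_t|\le Nt$, so $|I_3|\le Nt\,\|\ddc\chi_t\wedge T^{n-1}\|$. This tends to $0$ by Lemma \ref{lem-flux}, since $N$ does not depend on $t$.

All three bounds are uniform in $\phi$. We conclude by letting $t\to\infty$ and then $\epsilon\to0$.
\end{proof}

\section{Comparison of defects}

We now pass from minimal singularities to arbitrary ones. The tool is the Hodge index property which, as in the Khovanskii--Teissier inequalities, comes from the concavity in Theorem \ref{th-mono}. Products involving differences of currents are expanded by multilinearity.

\begin{proposition}\label{prop-hodge}
Let $T,T'$ be positive currents in a big class, where $T'$ has minimal singularities, and put $T_s:=(1-s)T+sT'$. Let $\sigma$ be a K\"ahler form and $S\in\{\sigma\}$ a positive current with $\delta(T',S)=0$. Let $K\ge0$ be such that
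\[
\int_X\la T_s^{n-2}\wedge(\sigma-S)^2\ra\ge-K\qquad\text{for }0<s<1 .
\]
Then $\delta(T,S)\le c_n\sqrt{K\Delta(T)}$, where $c_n$ depends only on $n$.
\end{proposition}

\begin{proof}
Non-pluripolar masses define a symmetric $n$-linear form on the real vector space with formal basis $T,T',\sigma,S$. Fix $s\in(0,1)$, and put
\[
h:=T_s,\qquad q(x,y):=x\cdot y\cdot h^{n-2},\qquad m=m(s):=h^n>0 .
\]
The $n$-th root of the top power is concave on the positive orthant. Differentiating it twice at interior points, and passing to the limit, gives $q(x,x)\,m\le q(x,h)^2$ for every vector $x$. So $q$ is negative semi-definite on the orthogonal complement of $h$. By the Cauchy--Schwarz inequality on this complement,
\begin{equation}\label{eq-cone}
q(x,x),\ q(y,y),\ q(x,h),\ q(y,h)\ge0\quad\Longrightarrow\quad q(x,y)\ge0 .
\end{equation}

Put $a:=T'-T$, $b:=\sigma-S$ and $f(s):=\delta(T_s,S)=q(b,h)\ge0$. The functions $f$ and $m$ are polynomials in $s$, with
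\[
f(1)=0,\qquad f'=(n-1)\,q(a,b),\qquad m'=n\,q(a,h).
\]
Write $\Delta:=\Delta(T)=m(1)-m(0)$. By monotonicity,
\[
m(0)\le q(T,T)\le q(T,T')\le q(T',T')\le m(1).
\]
Hence $q(a,h)\ge0$, and $B:=q(T,T')-q(T,T)$ satisfies
\[
0\le B\le\Delta,\qquad q(a,a)\ge-B,\qquad 2s(1-s)B\le2s(1-s)\,q(T,T')\le m .
\]
As $q(b,b)\ge-K$, we can apply \eqref{eq-cone} to $x=a+\sqrt{B/m}\,h$ and $y=b+\sqrt{K/m}\,h$. We obtain
\[
-q(a,b)\le\sqrt{B/m}\;f+\sqrt{K/m}\;q(a,h)+\sqrt{BK},
\]
and therefore
\[
-\frac{f'(s)}{n-1}\le\frac{f(s)}{\sqrt{2s(1-s)}}+\frac2n\sqrt K\,(\sqrt m)'(s)+\sqrt{K\Delta}.
\]
The coefficient of $f$ has integral $\pi/\sqrt2$ over $(0,1)$, and $\sqrt{m(1)}-\sqrt{m(0)}\le\sqrt\Delta$. Gronwall's lemma, applied backwards from $s=1$, gives
\[
f(0)\le(n-1)(1+2/n)\,e^{(n-1)\pi/\sqrt2}\sqrt{K\Delta}.\qedhere
\]
\end{proof}

\section{Two families of examples}\label{sec-ex}

Both examples come from one construction. Let $A$ be a line bundle with a metric of positive curvature $\theta_A$ on a projective manifold. Let $p$ be the projection of the projective completion of $(A^{-1})^{\oplus d}$ onto the base, and let $|w|$ be the norm on the fibers. Then $\ddc\log|w|\ge p^*\theta_A$. The form
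\[
\Xi:=\tfrac12\ddc\log(1+|w|^2)
\]
extends smoothly to the completion. It is semi-positive, has positive volume, and restricts to zero on the zero section. The form $\Xi+p^*\theta_A$ is K\"ahler.

For the first example, let $n\ge3$, let the base be $\P^1$, and take $A=\cO(1)$ and $d=n-1$. Call the completion $X_0$ and its zero section $\ell_0$. Put $\xi:=\{\Xi\}$ and $f:=\{p^*\theta_A\}$. The current $Q:=\ddc\log|w|-p^*\theta_A$ extends to a positive current in $\xi-f$ which is smooth outside $\ell_0$. In a local trivialization it is $\ddc$ of the logarithm of the Euclidean norm of $w\in\C^{n-1}$.

\begin{lemma}\label{lem-flop}
The class $\alpha_0:=2\xi-f$ is big, and $Q+\Xi\in\alpha_0$ has minimal singularities.
\end{lemma}

\begin{proof}
The class $\xi$ is big and $\xi-f$ is pseudoeffective, so $\alpha_0$ is big. The blow-up of $\ell_0$ has exceptional divisor $E=\P^1\times\P^{n-2}$. The curves $\ell=\P^1\times\{\mathrm{pt}\}$ cover $E$ and satisfy $\alpha_0\cdot\ell=E\cdot\ell=-1$. Let a positive current in $\alpha_0$ have generic Lelong number $\lambda$ along $\ell_0$. Its pull-back minus $\lambda[E]$ has zero Lelong number at a very general point of $E$. By Theorem \ref{th-reg}, it has non-negative degree on a very general $\ell$. Thus $\lambda\ge1$, and the potential of the current is at most $\log|w|+O(1)$ near $\ell_0$.
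\end{proof}

The second example is built on a family of surfaces. Let $\Gamma\subset\P^2$ be a smooth cubic, with a flex as the origin of its group law. Fix points $p_1,\dots,p_9\in\Gamma$ which are linearly independent over $\Z$, and a small disc $\D\subset\Gamma$ avoiding them. For $b\in\D$ let $Y_b$ be the blow-up of $\P^2$ at $p_1,\dots,p_9$ and $p_{10}:=b$. These surfaces form a smooth family $\cY\to\D$. We call $b$ \emph{generic} if $p_1,\dots,p_{10}$ are independent over $\Z$. All but countably many $b$ are generic.

Let $\Lambda$ be the lattice spanned by the line class $H$ and the exceptional classes $E_1,\dots,E_{10}$. Its elements are line bundles on $\cY$. Metrics on the basis elements give curvature forms $\theta_c$ on $\cY$ which depend linearly on $c\in\Lambda_\R$. The strict transform of the cubic, still denoted by $\Gamma$, has class $-K=3H-\sum E_i$, and $\Gamma^2=-1$. A class $dH-\sum m_iE_i$ orthogonal to $\Gamma$ restricts trivially to $\Gamma$ if and only if $\sum m_ip_i=0$. Put
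\[
\gamma(a,c):=(2a+12c)H-(a+4c)\sum_{i\le6}E_i-3c\sum_{i\ge7}E_i,\qquad L:=\gamma(\sqrt6,1).
\]
A direct computation gives
\[
\gamma(a,c)\cdot\Gamma=0,\qquad\gamma(a,c)^2=-2(a^2-6c^2),\qquad L\cdot\gamma(a,c)=-2\sqrt6\,(a-\sqrt6\,c).
\]
In particular $L^2=0$ and $L\cdot H>0$, so $L$ lies on the boundary of the positive cone. With suitable metrics and $\D$ small, we can fix $A\in\Lambda$ such that $\theta_A$ and $\theta_A+\theta_L$ are positive on every $Y_b$.

An irreducible curve $C\subset Y_b$ is called \emph{bad} if $L\cdot C<0$. Let $\Sigma\subset\cY$ be the union of all bad curves.

\begin{lemma}\label{lem-bad}
\begin{enumerate}
\item Bad curves are smooth $(-2)$-curves. A given class is represented by a bad curve for only finitely many $b$. If $b$ is generic, then $L$ is nef on $Y_b$.
\item The set of $b$ such that $Y_b$ contains a bad curve is dense in $\D$.
\item For every $b_0\in\D$, the set $\overline\Sigma\setminus Y_{b_0}$ is dense in $\overline\Sigma$.
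\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $C$ be bad. Then $C^2<0$ by the Hodge index theorem. Also $C\ne\Gamma$, so $K\cdot C\le0$. By adjunction, $C$ is smooth and rational, and $(C^2,K\cdot C)$ is $(-1,-1)$ or $(-2,0)$. In the first case $C+\Gamma$ is effective of square zero, so $L\cdot C=L\cdot(C+\Gamma)\ge0$, a contradiction. Hence $C^2=-2$ and $C$ is disjoint from $\Gamma$. Its class gives a non-trivial relation $\sum m_ip_i=0$, in which necessarily $m_{10}\ne0$. Such a relation has finitely many solutions $b$, and none is generic.

(2) Let $a,c$ be positive integers with $a^2-6c^2=1$, and let $\gamma:=\gamma(a,c)$. The points $b$ for which $\gamma|_\Gamma$ is trivial form a coset of the $3c$-torsion subgroup. These cosets become dense as $c\to\infty$. For such $b$, consider the exact sequence
\[
0\to\cO(\gamma+K)\to\cO(\gamma)\to\cO_\Gamma\to0 .
\]
As $\gamma\cdot H>0$, Serre duality gives $h^2(\gamma+K)=h^2(\gamma)=0$. So $h^1(\gamma)\ge h^1(\cO_\Gamma)=1$. Since $\chi(\gamma)=0$, the class $\gamma$ is effective. But $L\cdot\gamma<0$, so some component is bad.

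(3) Let $y_0$ be a point of a bad curve $C_0\subset Y_{b_0}$. By (2), there are bad curves $C_j\subset Y_{b_j}$, where the $b_j\ne b_0$ are distinct and tend to $b_0$. Only finitely many classes of square $-2$ have bounded degree, so $d_j:=A\cdot C_j\to\infty$ by (1). A subsequence of $[C_j]/d_j$ converges to a closed positive current $G$ on $Y_{b_0}$. Its class satisfies
\[
\{G\}^2=0,\qquad\{G\}\cdot A=1,\qquad\{G\}\cdot L\le0 .
\]
By the Hodge index theorem, $\{G\}$ is a positive multiple of $L$, so $\{G\}\cdot C_0<0$. If $y_0$ were outside the support of $G$, we could restrict $G$ to $C_0$ and get $\{G\}\cdot C_0\ge0$. So $y_0$ is in the support of $G$, and it is a limit of points of the curves $C_j$.
\end{proof}

Let $n\ge3$. We apply our construction to $(Y_b,A)$ with $d=n-2$, and obtain a family of projective $n$-folds $X_b$. We view $Y_b\subset X_b$ as the zero section. On $X_b$ put
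\[
\omega_b:=\Xi+p^*\theta_A,\qquad\theta_b:=\Xi+p^*\theta_L,\qquad V_b:=\sup\{\varphi\in\PSH(X_b,\theta_b):\varphi\le0\}.
\]
For generic $b$ the class $\{\theta_b\}$ is nef and big. Let $0\le\lambda\le1$, and let $g\le0$ be $(\theta_L+\lambda\theta_A)$-psh on $Y_b$. Then
\begin{equation}\label{eq-barrier}
V_b\ge g\circ p+\lambda\log|w|-\tfrac12\log(1+|w|^2),
\end{equation}
because the right-hand side is non-positive and $\theta_b$-psh.

The next result says that on a generic fiber close to a special one, mass concentrates near the bad curves of the special fiber. It is essential that the constant $c$ does not depend on $r$.

\begin{proposition}\label{prop-conc}
Let $C_0\subset Y_{b_0}$ be a bad curve. For all but finitely many $y_0\in C_0$ there is $c>0$ with the following property. For every $k\ge1$ and every small $r>0$, there is a neighborhood $U$ of $y_0$ in $\cY$ such that
\[
\int_{B(y,r)}\la T^{n-1}\ra\wedge\omega_b\ge c\,r^2
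\]
whenever $b$ is generic, $y\in U\cap Y_b$, and $T=\theta_b+\ddc\varphi\ge0$ with $|\varphi-V_b|\le k$. Here $B(y,r)$ is the ball in $(X_b,\omega_b)$.
\end{proposition}

\begin{proof}
Since $\{\theta_{b_0}\}\cdot C_0<0$, Theorem \ref{th-reg} shows that there is $\nu\in(0,1]$ such that $V_{b_0}$ has Lelong number at least $\nu$ at each point of $C_0$. Put $\epsilon:=\nu/4$.

\smallskip\noindent\textbf{Step 1: choice of $y_0$.}
Take $L'\in\Lambda_{\mathbb Q}$ so close to $L+\frac\epsilon2A$ that $L'^2>0$, $L'\cdot A>0$, and $\theta_{L'}\le\theta_L+\epsilon\theta_A$ on the fibers near $Y_{b_0}$. By Riemann--Roch, a large multiple $mL'$ has sections on every fiber. Its direct image on $\D$ thus has positive rank, so $mL'$ has a non-zero section $s$ near $Y_{b_0}$. Dividing by a power of $b-b_0$ and by a constant, we may assume that $s\not\equiv0$ on $Y_{b_0}$ and $|s|\le1$. Then $g:=m^{-1}\log|s|$ is $(\theta_L+\epsilon\theta_A)$-psh on each nearby fiber.

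Let $y_0\in C_0$ lie on no other component of the zero set of $s|_{Y_{b_0}}$. Choose coordinates $(b,z,\tau)$ on $\cY$ with $z=\tau=0$ at $y_0$ and $C_0=\{b=b_0,\ z=0\}$. Trivialize $A$. From now on $|w|$ is the Euclidean norm on $\C^{n-2}$, which changes our estimates by bounded terms. Put $\zeta:=(z,w)\in\C^{n-1}$. For small $r$, let $P:=\{|z|<r,\ |w|<r\}$. Throughout, $|\tau|\le r$.

\smallskip\noindent\textbf{Step 2: bounds on the potential.}
Let $u$ be the sum of $\varphi$ and a local potential of $\theta_b$, the latter bounded uniformly in $b$. We claim that there is $M$, depending on $k$ and $r$, with the following property: for every small $\kappa>0$, and for $b$ close enough to $b_0$,
\begin{equation}\label{eq-bounds}
u\ge\epsilon\log|w|-M\ \text{ on }P\setminus\tfrac12P,\qquad u\le\nu\log\kappa+M\ \text{ on }\{|\zeta|\le\kappa\}.
\end{equation}
For the first bound, apply \eqref{eq-barrier} to the pair $(\lambda,g)=(1,0)$ where $|w|\ge r/2$. Where $|z|\ge r/2$, apply it to the pair $(\epsilon,g)$, noting that $s$ does not vanish there.

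For the second bound, note that $V_{b_0}\le\nu\log|\zeta|+O(1)$. Any limit of the functions $V_b$ as $b\to b_0$, taken in $L^1$ in local product charts, is a non-positive $\theta_{b_0}$-psh function. It is therefore at most $V_{b_0}$, and the bound follows from Hartogs' lemma.

If $b$ is generic, then $L+\frac\epsilon2A$ is a K\"ahler class on $Y_b$. So \eqref{eq-barrier} also gives
\begin{equation}\label{eq-generic}
u\ge\tfrac\epsilon2\log|w|-M_b
\end{equation}
for some constant $M_b$.

\smallskip\noindent\textbf{Step 3: comparison on slices.}
Fix $\tau$, view $u$ as a psh function on $P$, and put
\[
v:=\epsilon\log|w|+\tfrac\nu4\log(|\zeta|^2+\kappa^2)-M-1 .
\]
By \eqref{eq-bounds} and \eqref{eq-generic}, the set $\{u<v\}$ is relatively compact in $P\setminus\{w=0\}$, where $u$ and $v$ are locally bounded. On $P_\kappa:=\{|\zeta|\le\kappa,\ |w|\ge\kappa/2\}$ we have $v\ge\frac34\nu\log\kappa-M-2$. We fix $\kappa$ so small, in terms of $M$ and $\nu$, that this exceeds $\nu\log\kappa+M$. Then $P_\kappa\subset\{u<v\}$. The comparison principle \cite{BT} gives
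\[
\int_{P\setminus\{w=0\}}(\ddc u)^{n-1}\ge\int_{P_\kappa}\Big(\frac\nu4\ddc\log(|\zeta|^2+\kappa^2)\Big)^{n-1}=:c_0>0 .
\]
By scaling, $c_0$ depends only on $n$ and $\nu$.

Integrating in $\tau$, we see that $\la T^{n-1}\ra\wedge\ddc|\tau|^2$ has mass at least $c_0r^2$ on $P\times\{|\tau|<r\}$. For $y$ close to $y_0$, this set lies in $B(y,C_1r)$, and $\ddc|\tau|^2\le C_1\omega_b$ on it. The constant $C_1$ depends only on the chart. Replacing $r$ by $r/C_1$ finishes the proof.
\end{proof}

\section{Proof of main results}

\begin{proof}[Proof of Theorem \ref{th-full}]
If $\alpha$ is K\"ahler, then $T$ has bounded potentials and the result is classical. Assume that it is not. Let $\|S\|\le1$, and write $S=\sigma+\ddc\phi$ with $\pm\sigma\le C\omega$, so that $\phi/C\in\PSH(X,\omega)$. The current $\la T^{n-1}\ra$ has no mass outside $\Omega$. By Proposition \ref{prop-key},
\[
\int_\Omega\chi_t\,T^{n-1}\wedge S=\int_\Omega\chi_t\,T^{n-1}\wedge\sigma+o(1)=\la\alpha^{n-1}\ra\smile\{S\}+o(1)
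\]
uniformly in $S$. By monotone convergence, $\int_\Omega T^{n-1}\wedge S=\la\alpha^{n-1}\ra\smile\{S\}$. The mass of $\la T^{n-1}\dw S\ra$ lies between these two numbers by \eqref{eq-NSV}, so it equals both. Finally, $\int_\Omega(1-\chi_t)\,T^{n-1}\wedge S\to0$ uniformly in $S$, and we take for $K$ the support of $\chi_t$ with $t$ large.
\end{proof}

\begin{corollary}\label{cor-DS}
In the setting of Theorem \ref{th-full}, the Dinh--Sibony product $\la T^{n-1}\ra\curlywedge S$ \textup{(\cite{DS}, \cite[Definition 2.4]{NSV})} is well-defined for every $S$ and equals $\mathbf 1_\Omega\,T^{n-1}\wedge S$. If $T$ has continuous potentials on $\Omega$, this product is weakly continuous in $S$.
\end{corollary}

The last hypothesis holds when the potential of $T$ is the envelope of the non-positive $\theta$-psh functions, for a smooth form $\theta\in\alpha$; see \cite{DNT}.

\begin{proof}
By \cite[Theorem 4.5 and Lemma 2.3]{NSV}, each density current of $\la T^{n-1}\ra$ and $S$ is the pull-back of a measure which dominates $\la T^{n-1}\dw S\ra$ and has mass $\la\alpha^{n-1}\ra\smile\{S\}$. Theorem \ref{th-full} identifies this measure. If the potentials are continuous, then $S\mapsto T^{n-1}\wedge S$ is weakly continuous on $\Omega$ \cite[Chapter III, \S3]{Dem}. The last part of Theorem \ref{th-full} upgrades this to weak convergence on $X$.
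\end{proof}

\begin{proof}[Proof of Theorem \ref{th-stab}]
We may assume that $\{T\}$ is big. Indeed, the general case follows by applying the result to $T+\epsilon\omega$ and letting $\epsilon\to0$, by multilinearity and the continuity of the volume.

Let $T'$ and $T_s$ be as in Proposition \ref{prop-hodge}. By Theorem \ref{th-full} and \eqref{eq-rel}, we have $\delta(T',S)=0$ whenever $S$ has no mass on pluripolar sets. By \eqref{eq-mass}, the current $\Theta_s:=\la T_s^{n-2}\ra$ has mass at most $C\|T\|^{n-2}$. The same bound therefore holds for its Lelong numbers.

To prove \eqref{eq-def}, we add a multiple of $\|S\|\omega$ to $S$ so that its class contains a K\"ahler form $\sigma\le C\|S\|\omega$. By monotonicity,
\[
\int_X\la T_s^{n-2}\wedge(\sigma-S)^2\ra\ge-2\int_X\la T_s^{n-2}\wedge\sigma\wedge S\ra\ge-2\int_X\Theta_s\wedge\sigma^2\ge-C\|S\|^2\|T\|^{n-2}.
\]
Proposition \ref{prop-hodge} now gives \eqref{eq-def}.

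To prove \eqref{eq-sum}, take distinct points $x_1,\dots,x_N$ and put $c_i:=\nu(\la T^{n-1}\ra,x_i)$. Let $g$ be as in \eqref{eq-lelong}, and let $\sigma$ be a K\"ahler form so large that $S:=\sigma+\ddc g\ge0$. This current has no mass on pluripolar sets. Formula \eqref{eq-lelong} with $p=1$ and $p=2$ gives
\[
\delta(T,S)=\sum_ic_i^2,\qquad\int_X\la T_s^{n-2}\wedge(\sigma-S)^2\ra=-\sum_ic_i^2\,\nu(\Theta_s,x_i)\ge-C\|T\|^{n-2}\sum_ic_i^2 .
\]
The size of $\sigma$ does not appear here. By Proposition \ref{prop-hodge}, $\sum c_i^2\le C\|T\|^{n-2}\Delta(T)$. As the points are arbitrary, \eqref{eq-sum} follows.

It remains to show that the exponent is optimal. Let $\alpha$ be big, let $T_1\in\alpha$ have no mass on pluripolar sets, and put $\widetilde T_s:=(1-s)T_{\min}+sT_1$. Theorems \ref{th-full} and \ref{th-Tos} give $\int_X\la T_{\min}^{n-1}\wedge T_1\ra=\vol(\alpha)$. Expanding $\la\widetilde T_s^{\,n}\ra$, we find that $\Delta(\widetilde T_s)=O(s^2)$. We will choose $T_1$ and $x$ so that $\nu(\la\widetilde T_s^{\,n-1}\ra,x)\ge c's$ for some $c'>0$. This settles \eqref{eq-sum}. It also settles \eqref{eq-def}, by taking $S$ with a logarithmic pole at $x$ and using \eqref{eq-lelong}.

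For $n=2$, take $\alpha$ K\"ahler and $T_1$ with an isolated logarithmic pole at $x$. For $n\ge3$, take $\alpha=\alpha_0$ and $T_{\min}=Q+\Xi$ from Lemma \ref{lem-flop}, and let $x\in\ell_0$. Choose coordinates $(w,\tau)$ centered at $x$, with $\tau$ a coordinate on $\P^1$. The K\"ahler class $\xi+f$ contains a positive current $S_x$ which is smooth outside $x$, and which near $x$ equals $c\,\ddc\log|(w,\tau)|$ plus a smooth form, with $c>0$. Put $T_1:=\frac12(3Q+S_x)\in\alpha_0$. By multilinearity,
\[
\la\widetilde T_s^{\,n-1}\ra\ge\tfrac s2\,\la Q^{n-2}\wedge S_x\ra .
\]
The current $(\ddc\log|w|)^{n-2}\wedge\ddc\log|(w,\tau)|$ has no mass on $\ell_0$ and has Lelong number $1$ at $x$. So the right-hand side has Lelong number $cs/2$ at $x$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-crit}]
If $\Delta(T)=0$, we apply \eqref{eq-def} and \eqref{eq-rel}. For the converse we may assume that $\alpha:=\{T\}$ is big, since otherwise $\Delta(T)=0$. Taking $S=T$ shows that $m:=\int_X\la T^n\ra$ equals $\{\la T^{n-1}\ra\}\smile\alpha$. If $S_0\in\alpha$ is a K\"ahler current, then $\delta(T,S_0)\ge0$ gives $m\ge\int_X\la T^{n-1}\wedge S_0\ra>0$. In the same way, and by Theorem \ref{th-mono}(2),
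\[
m\ge\int_X\la T^{n-1}\wedge T_{\min}\ra\ge m^{(n-1)/n}\vol(\alpha)^{1/n}.
\]
Hence $m=\vol(\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-degree}]
Take the integral class $\alpha_0$ on $X_0$, and let $x\in\ell_0$. By Lemma \ref{lem-flop}, $T_{\min}=Q+\Xi$. It is smooth outside the curve $\ell_0$, so $\alpha_0$ is nef in codimension $n-2$. For $p\le n-2$, the current $Q^p=(\ddc\log|w|)^p$ has no mass on $\ell_0$ and has Lelong number $1$ at $x$. For $j<p$, the term $Q^j\wedge\Xi^{p-j}$ has mass $O(r^{2(n-j)})$ on $B(x,r)$, so its Lelong number is zero. Hence $\nu(\la\alpha_0^p\ra,x)=1$. For $2\le k\le n-2$, the choice $p=n-k$ contradicts \cite[Conjecture 3.5]{NSV}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-rate}]
We use the family $X_b$ from Section \ref{sec-ex}. For $k\ge1$, call a point $y\in Y_b$ \emph{$k$-good} if $b$ is not generic, or if there is $r<1/k$ such that
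\[
\int_{B(y,r)}\la T^{n-1}\ra\wedge\omega_b\ge k\,\varepsilon(r)\,r^2
\]
for all $T=\theta_b+\ddc\varphi\ge0$ with $|\varphi-V_b|\le k$. Let $G_k\subset\cY$ be the interior of the set of $k$-good points. Apply Proposition \ref{prop-conc} with $r<1/k$ so small that $k\,\varepsilon(r)\le c$. It shows that $G_k$ contains all but finitely many points of each bad curve. So $G_k\cap\overline\Sigma$ is open and dense in $\overline\Sigma$.

By Lemma \ref{lem-bad}, the locally compact space $\overline\Sigma$ is non-empty, and each of the countably many non-generic fibers meets it in a nowhere dense closed set. Baire's theorem gives a generic $b$ and a point $x\in Y_b$ lying in every $G_k$. Take $X=X_b$, $\omega=\omega_b$ and $\alpha=\{\theta_b\}$, which is nef and big. Any current with minimal singularities in $\alpha$ has a potential $\varphi$ with $|\varphi-V_b|\le k$ for all large $k$. The theorem follows.
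\end{proof}

\end{document}
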